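\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Seymour and Woodall's conjecture holds for all graphs\\ in an almost linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodall and Seymour conjectured that every $k$-chromatic graph has a $K_{\ell,k-\ell}$-minor for each $\ell<k$. Let $K^\ell_{\ell,k-\ell}$ be the join of $K_\ell$ and an independent set of size $k-\ell$. Chen and Deng found a $K^\ell_{\ell,k-\ell}$-minor for $\ell\le k/2$ in graphs with independence number two. We find this minor in \emph{every} $k$-chromatic graph for $\ell\le ck/\log\log k$, and in every $k$-chromatic graph with independence number $\alpha\ge2$ for $\ell\le ck/\log\alpha$, where $c>0$ is an absolute constant. The range previously known for all graphs was $\ell=O(k^{1/3}/\log k)$. For independence number two we extend the range past $k/2$ by an unbounded amount, and show that the coefficient $1/2$ cannot be increased.
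\end{abstract}

\section{Introduction}
Graphs are finite and simple, and logarithms are natural. We write $\chi(G)$, $\alpha(G)$ and $\omega(G)$ for the chromatic, independence and clique numbers of $G$, and $h(G)$ for the order of its largest complete minor. The notation $G\succeq_m H$ means that $H$ is a minor of $G$. The graph $K^\ell_{\ell,t}$ is the join of $K_\ell$ and an independent set of size $t$.

Hadwiger conjectured in 1943 that $h(G)\ge\chi(G)$. This was disproved in 2026 by OpenAI \cite{OA1}, using graphs with independence number two. In the same year Norin and Steiner proved that $\chi(G)=O(h(G))$; see \cite{PW} for this history and an explicit constant. Neither result decides the following weakening, which still asks for $\chi(G)$ branch sets.

\begin{conjecture}[Woodall \cite{W}; Seymour, see \cite{KP}]\label{conj}
If $\chi(G)=k$ and $1\le\ell<k$, then $G\succeq_m K_{\ell,k-\ell}$.
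\end{conjecture}

Chen and Deng settled the case of independence number two in a stronger form. They later proved an odd-minor version of the conjecture for the same graphs \cite{CD2}.

\begin{theorem}[\cite{CD}]\label{cd}
If $\alpha(G)\le2$, $\chi(G)=k$ and $1\le\ell\le k/2$, then $G\succeq_m K^\ell_{\ell,k-\ell}$.
\end{theorem}

For arbitrary graphs, Kostochka \cite{K10} obtained the same conclusion when $k$ is very large in terms of $\ell$, and then \cite{K14} when $k-\ell>C(\ell\log\ell)^3$. To our knowledge this is the best previous range. Our main result removes the hypothesis on $\alpha(G)$ from Theorem \ref{cd}, at the cost of a factor $O(\log\log k)$ in the range of $\ell$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a graph with $\chi(G)=k\ge3$ and $\alpha(G)\ge2$. Then $G\succeq_m K^\ell_{\ell,k-\ell}$ for every positive integer
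\[\ell\le\frac{ck}{\min\{\log\alpha(G),\ \log\log k\}}.\]
\end{theorem}

Thus, for $s\ge3$ and $t\ge Cs\log\log s$, every graph with no $K^s_{s,t}$-minor is $(s+t-1)$-colorable. The graph $K_{s+t-1}$ shows that this number of colors is optimal. We also strengthen Theorem \ref{cd} within its own class, and determine its optimal range asymptotically.

\begin{theorem}\label{two}
Let $\alpha(G)\le2$, $\chi(G)=k$ and $1\le\ell<k$. Then $G\succeq_m K^\ell_{\ell,k-\ell}$ if $\ell\le\lceil k/2\rceil+1$, and also if $k$ is sufficiently large and $\ell\le\frac k2+\frac{\log k}{2\log\log k}$.
\end{theorem}

\begin{proposition}\label{sharp}
For every $\eps>0$ there are graphs with independence number two and arbitrarily large chromatic number $k$ that have no $K^\ell_{\ell,k-\ell}$-minor with $\ell\ge(\frac12+\eps)k$.
\end{proposition}

Proposition \ref{sharp} is a short consequence of Ryan's refinement of the counterexample in \cite{OA1}, as reported in \cite{PW}. It shows that the range in Theorem \ref{main} is optimal up to a factor $O(\log\log k)$, and up to a constant factor when $\alpha(G)$ is bounded. We do not prove Conjecture \ref{conj} in full, nor for all $\ell\le ck$. Removing the factor $\log\log k$ from Theorem \ref{main} would strengthen the theorem of Norin and Steiner, which our proof does not use.

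\section{Proof of Theorem \ref{main}}
The \emph{density} of $G$ is $e(G)/|V(G)|$. A vertex set is \emph{connected} if it induces a nonempty connected graph, and two disjoint sets are \emph{adjacent} if an edge joins them. For real $y$, being $y$-connected means having connectivity at least $y$. We use the following known results.

\begin{theorem}[\cite{Ka}]\label{conn}
If $G\ne K_k$, $\chi(G)=k$, and every proper minor of $G$ is $(k-1)$-colorable, then $G$ is $(2k/27)$-connected.
\end{theorem}

\begin{theorem}\label{classic}\leavevmode
\begin{enumerate}
\item[(1)] {\rm(\cite{K84,Th})} For large $k$, every graph with no $K_k$-minor has density less than $k\log k$.
\item[(2)] {\rm(\cite{Ma})} Every graph of density $d\ge1$ has a $(d/2)$-connected subgraph.
\item[(3)] {\rm(\cite{DM})} Every connected graph $G$ has a connected dominating set of size less than $2\alpha(G)$.
\end{enumerate}
\end{theorem}

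\begin{theorem}[{\cite[Theorem 2.3]{DP}}]\label{dp}
There is $C_0$ such that, for $k\ge3$, every graph with density at least $C_0k$ and no $K_k$-minor has a $k$-connected subgraph with at most $C_0^2k\log^3k$ vertices.
\end{theorem}

\begin{theorem}[\cite{BT}]\label{knit}
There is $C_1\ge1$ such that, whenever at most $m$ vertices of a $C_1m$-connected graph are partitioned into groups, the groups are contained in pairwise disjoint connected sets, one for each group.
\end{theorem}

\begin{theorem}[\cite{CS}; see also \cite{CK}]\label{steiner}
There is $c_0>0$ with the following property. Suppose that a graph has $m\ge2$ terminals, any two of which are joined by $w$ paths that pairwise share no edge and no non-terminal vertex. Then it has $\lfloor c_0w/\log m\rfloor$ trees, each containing all terminals, that pairwise share no edge and no non-terminal vertex.
\end{theorem}

The strategy of finding and linking small dense subgraphs is due to Norin, Postle and Song \cite{NPS}. Our first lemma is a crude form of their density increment with bounded branch sets. Its proof follows the contraction scheme of \cite{DP,Lin}.

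\begin{lemma}\label{inc}
Let $M$ be a positive integer, $x=10^6M^2$ and $d\ge1$. Every graph $G$ of density at least $d$ has
\begin{enumerate}
\item[(1)] a subgraph with at most $2x^3d$ vertices and density at least $d/(800x^3)$, or
\item[(2)] a minor of density at least $Md$ whose branch sets have at most $2x$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=100M$, so that $x=100L^2$. Suppose that (1) fails. Then $d>100x$, as otherwise a single edge satisfies (1). Let $n=|V(G)|$, and delete edges so that $dn\le e(G)\le2dn$. Call a vertex \emph{big} if its degree exceeds $xd$; at most $4n/x$ vertices are big.

As long as possible, contract a connected set of $x$ vertices, none big or produced by an earlier contraction, whose contraction loses at most $xd/10$ edges. Let $G'$ be the result. Let $B$ consist of the big and the contracted vertices, and let $A=V(G')\setminus B$. Then $|B|\le5n/x$ and $e(G')\ge0.9dn$. Moreover:
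\begin{itemize}
\item[$(*)$] If $W\subseteq V(G')$ and $|W|\le x^2d$, then fewer than $d/10$ vertices of $G'$ have at least $d/20$ neighbors in $W$.
\end{itemize}
Otherwise $W$ and $\lceil d/10\rceil$ such vertices span at least $d^2/400$ edges. Their branch sets contain at most $2x^3d$ vertices of $G$, which gives (1).

Suppose that $G'[A]$ has a subgraph of minimum degree at least $d/5$. Grow a connected set $U$ in it, one vertex at a time. While $|U|<x$, its closed neighborhood $W$ in $G'$ has size at most $x^2d$, and $U$ has more than $d/10$ neighbors in the subgraph. By $(*)$, one of these has fewer than $d/20$ neighbors in $W$. Adding it to $U$ increases the loss from contracting $U$ by at most $1+d/20\le d/10$. So we find another contractible set, a contradiction. Hence $e(G'[A])\le dn/5$.

Let $A_1$ be the set of vertices of $A$ with degree greater than $Ld$, so $|A_1|\le4n/L$. If $B\cup A_1$ spans at least $dn/5$ edges, its density is at least $Ld/45$ and (2) holds. Otherwise at least $dn/2$ edges join $A\setminus A_1$ to $B$. In this bipartite graph, repeatedly delete vertices of $A\setminus A_1$ of degree less than $d/5$ and vertices of $B$ of degree less than $xd/25$. At most $2dn/5$ edges are lost, so a nonempty bipartite graph with sides $A'$ and $B'$ remains.

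For each $b\in B'$ in turn, assign to $b$ as many of its unassigned neighbors in $A'$ as possible, one at a time and up to $L$ in all, subject to the following rule. Each new one must have at least $d/10$ neighbors in $B'\setminus\{b\}$ that are adjacent to no vertex already assigned to $b$. The vertices assigned to $b$ have at most $L^2d$ neighbors in total, so by $(*)$ the rule excludes fewer than $d/10$ vertices. Thus, if $b$ receives fewer than $L$ vertices, it has at least $xd/50$ assigned neighbors. All the assigned vertices together send at most $L^2d|B'|=xd|B'|/100$ edges to $B'$. So at least half of the vertices of $B'$ receive $L$ vertices. Contracting each assigned vertex into its owner gives a graph on $B'$ with at least $Ld|B'|/40$ edges, and (2) holds.
\end{proof}

Connectivity under vertex sampling was studied in \cite{CG}. The next lemma adapts the cut test of \cite{OA2} to a small subset of an arbitrarily large graph.

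\begin{lemma}\label{res}
Fix $p,\eta\in(0,1)$ and $0<\gamma\le p^3\eta/10$, and let $k$ be large. Let $G$ be $\eta k$-connected, and let $X\ne\emptyset$ be a set of at most $k\log^{15}k$ vertices such that $G[X]$ has minimum degree at least $\eta k$. Put each vertex of $X$ into $R$ independently with probability $p$, and set $G_R=G-(X\setminus R)$. With probability at least $1-1/k$:
\begin{enumerate}
\item[(1)] every vertex of $X$ has at least $4\gamma k$ neighbors in $R$;
\item[(2)] for every set $Y$ of at most $\gamma k$ vertices, $R\setminus Y$ lies in one component of $G_R-Y$;
\item[(3)] whenever at most $\gamma k/C_1$ vertices of $X\setminus R$ are partitioned into groups, $G_R$ has disjoint connected sets, one for each group, each containing a neighbor of every vertex in its group.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y=\lceil p\eta k/4\rceil$ and $u=\lceil\log^{17}k\rceil$. For $S\subseteq X$, let $\Gamma(S)$ be the set of vertices of $X$ with a neighbor in $S$. Whenever $|S|\le u$ and both $\Gamma(S)$ and $X\setminus\Gamma(S)$ have at least $y$ vertices, use Menger's theorem to fix $y$ disjoint paths between these two sets with no inner vertex in $X$. There are $\exp(O(u\log k))$ choices of $S$. By Chernoff's bound, with probability at least $1-1/k$, every vertex of $X$ has at least $p\eta k/2$ neighbors in $R$, and each fixed system has at least $p^2y/2>\gamma k$ paths with both ends in $R$. Assume this. Then (1) holds.

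If (2) fails, partition $R\setminus Y$ into nonempty sets $A,B$ with no path between them in $G_R-Y$. Every vertex of $A$ has at least $y$ neighbors in $A$, and likewise for $B$. Since $|X|e^{-uy/|X|}<1$, some choice of $u$ random vertices of $A$ gives a set $S$ with $A\subseteq\Gamma(S)$. Also $B\cap\Gamma(S)=\emptyset$. One of the paths fixed for $S$ has both ends in $R$ and avoids $Y$. It joins $A$ to $B$, a contradiction.

For (3), choose distinct neighbors in $R$ of the given vertices. By (1) and Theorem \ref{classic}(2), $G[R]$ has a $\gamma k$-connected subgraph $H$. By (2) and Menger's theorem, $G_R$ has disjoint paths from the chosen neighbors to $H$, each meeting $H$ only at its last vertex. Apply Theorem \ref{knit} to these last vertices in $H$.
\end{proof}

\begin{lemma}\label{trans}
Let $k\ge3$ and $y,q\ge1$. Let $H$ be a $2y$-connected graph with at most $qy$ vertices, and let $\mathcal S$ be a family of at most $k^2$ subsets of $V(H)$, each of size at least $2y$. Then $H$ has $\lfloor y/(7q^2\log k)\rfloor$ disjoint connected sets, of total size at most $y$, each meeting every member of $\mathcal S$.
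\end{lemma}
\begin{proof}
Choose the sets one at a time. While at most $y$ vertices have been used, the unused graph is connected and has minimum degree at least $y$, so its diameter is less than $3q$. Each member of $\mathcal S$ contains at least a $1/q$ fraction of its vertices. Hence $\lfloor2q\log k\rfloor+1$ random unused vertices meet all members with positive probability. Joining them by shortest paths gives a connected set of size at most $7q^2\log k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\eps=10^{-5}$. We first show that there is $\eta\in(0,2/27)$ such that, for large $k$, every graph with density at least $\eps k$ and no $K_k$-minor contains a \emph{piece}, meaning an $\eta k$-connected subgraph with at most $k\log^4k$ vertices. Apply Lemma \ref{inc} with $d=\eps k$ and $M=\lceil C_0/\eps\rceil$. In outcome (2), apply Theorem \ref{dp} to the minor and expand the branch sets. Either way we get a subgraph with $O(k\log^3k)$ vertices and density $\Omega(k)$, and Theorem \ref{classic}(2) gives a piece.

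Put $\gamma=\eps^3\eta/10$. Choose a constant $C$ large in terms of $\gamma$ and $C_1$, and then choose $c$ sufficiently small. Suppose that $G$ and $\ell$ form a counterexample, and set
\[f=\min\{\alpha(G),\log k\},\qquad\lambda=\log f.\]
Then $\ell\lambda\le ck$. As $\ell\ge1$ and $c$ is small, $k$ is as large as we wish; in particular $f\ge2$. We say that we are in the \emph{small case} if $\alpha(G)\le\log k$. In that case $|V(G)|\le fk$.

Replace $G$ by a minimal minor of chromatic number $k$, keeping $f$, $\lambda$ and the case unchanged. Then $G$ has minimum degree at least $k-1$ and no $K_k$-minor, and it is $\eta k$-connected by Theorem \ref{conn}. It has no $K_{\ell,k}$-minor either, since contracting $\ell$ disjoint edges of $K_{\ell,k}$ gives $K^\ell_{\ell,k-\ell}$. We will find a clique of size nearly $k$ and use it to color $G$ with $k-1$ colors.

\begin{claim}\label{cX}
There is a nonempty set $X$ with $|X|\le kf^{15}$ such that $G[X]$ has minimum degree at least $\eta k$ and $G-X$ is $2\eps k$-degenerate.
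\end{claim}
\begin{proof}
In the small case take $X=V(G)$. Otherwise $f=\log k$. Put $m=\lceil\log^{10}k\rceil$. If $G$ does not have $m$ disjoint pieces, then the union of a maximal family of disjoint pieces is as required. So let $H_1,\dots,H_m$ be disjoint pieces, and let $X$ be the union of their vertex sets.

Choose $R\subseteq X$ at random with $p=1/2$. We may assume that the conclusions of Lemma \ref{res} hold for $R$ in $G$, and for both $V(H_i)\cap R$ and $V(H_i)\setminus R$ in each $H_i$. Then $H_i-R$ is $\gamma k$-connected, and every vertex of $H_i$ has at least $4\gamma k$ neighbors in it. Apply Lemma \ref{trans} to $H_i-R$ and these neighborhoods, with $y=\gamma k/4$ and $q=(4/\gamma)\log^4k$. We obtain a family $\mathcal T_i$ of at least $k/\log^{10}k$ disjoint connected sets, each containing a neighbor of every vertex of $H_i$. Deleting them from $H_i-R$ leaves a $(\gamma k/2)$-connected graph $H_i'$, in which every vertex of $H_i$ still has at least $\gamma k$ neighbors.

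Put $w=\lfloor\gamma k/(2C_1)\rfloor$. For each $i$, add to $G_R$ a terminal $\tau_i$ adjacent to $w$ vertices of $V(H_i)\cap R$, called its ports. By Lemma \ref{res}(2) and Menger's theorem, any two terminals are joined by $w$ internally disjoint paths. Since $\log m\le11\lambda$, Theorem \ref{steiner} gives $\ell$ trees that contain all terminals and are otherwise disjoint.

For each $i$, choose distinct neighbors in $H_i'$ for the ports adjacent to $\tau_i$ in these trees, and group them by tree. By Theorem \ref{knit}, we can replace $\tau_i$ in the $\ell$ trees by $\ell$ disjoint connected subsets of $H_i'$. This gives $\ell$ disjoint connected sets of $G$ that meet every $H_i$ and avoid all members of $\bigcup_i\mathcal T_i$. Each is adjacent to all of these members, of which there are at least $k$. So $G\succeq_mK_{\ell,k}$, a contradiction.
\end{proof}

\begin{claim}\label{cI}
Let $K\subseteq X$ be a clique, possibly empty, and let $U\subseteq X\setminus K$ satisfy $|U|+|K|\ge(1+4\eps)k$. Then $\alpha(G[U])\ge|U|/(C\ell)$.
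\end{claim}
\begin{proof}
Suppose not. By Lemma \ref{res} with $p=\eps$ and Markov's inequality, there is $R\subseteq X$ satisfying that lemma with $|R\cap(U\cup K)|\le2\eps|U\cup K|$. Set $U_0=U\setminus R$. For $i=1,\dots,\ell$, obtain $U_i$ by deleting from each component of $G[U_{i-1}]$ a connected dominating set as in Theorem \ref{classic}(3). In total at most $2\ell\alpha(G[U])\le2|U|/C$ vertices are deleted.

The components of $G[U_\ell]$ with fewer than $\sqrt C\ell$ vertices contain at most $\sqrt C\ell\,\alpha(G[U])\le|U|/\sqrt C$ vertices altogether. So the other components, together with $K\setminus R$, contain at least $(1-3\eps)|U\cup K|\ge k$ vertices. Select at most $k/(\sqrt C\ell)+1$ of them that, together with $K\setminus R$, contain at least $k$ vertices. At least one is selected, as $|K|<k$.

For a selected component $D$, let $D^i$ be the set deleted in step $i$ from the component containing $D$. The sets $D^1,\dots,D^\ell$ are pairwise adjacent, and each dominates $D$. Form the $i$th group from one vertex of each distinct set $D^i$. If $|K\setminus R|\ge\ell$, also add a different vertex of $K\setminus R$ to each group; otherwise discard $K$. The groups have at most $k/\sqrt C+2\ell\le\gamma k/C_1$ vertices in total. Joining each group by Lemma \ref{res}(3), we get $\ell$ disjoint, pairwise adjacent connected sets that all dominate at least $k-\ell$ further vertices, a contradiction.
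\end{proof}

\begin{claim}\label{cK}
There is a clique $K\subseteq X$ with $|K|\ge(1-12\eps)k$.
\end{claim}
\begin{proof}
Remove maximum independent sets from $X$ until the remaining set $U$ has fewer than $(1+4\eps)k$ vertices. By Claim \ref{cI} with an empty clique, this takes at most $15C\ell\lambda+1\le\eps k$ steps. Since $\chi(G-X)\le3\eps k$, we have $\chi(G[U])\ge(1-4\eps)k$. A maximal matching in the complement of $G[U]$ has at most $|U|-\chi(G[U])$ edges. The vertices it misses form a clique of size at least $2\chi(G[U])-|U|\ge(1-12\eps)k$.
\end{proof}

Fix this $K$ and put $a=k-|K|\ge1$. Our colors are the vertices of $K$, each coloring itself, and $a-1$ spare colors. For $z\notin K$, the \emph{list} $L(z)$ is the set of non-neighbors of $z$ in $K$.

Put $\rho_0=8$ and $\rho_i=f^{2^{i-1}}$ for $i\ge1$. In the small case let $r=0$. Otherwise let $r$ be least with $\rho_r\ge k^{1/1000}$; then $2\le r\le2\lambda$ and $\rho_r\le k^{1/500}\le\rho_{r+1}$. Choose disjoint subsets $P_0,Q,Q',P_1,\dots,P_r$ of $K$, the first three of size $\lfloor k/5\rfloor$ and the others of size $\lfloor k/(10\lambda)\rfloor$.

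Partition $V(G)\setminus K$ into $W_0,\dots,W_{r+1}$ as follows. Put $z$ in $W_i$ if $i\le r$ is the least index with $|L(z)\cap P_i|>|P_i|/\rho_i$, and in $W_{r+1}$ if there is no such index. Thus
\begin{equation}\label{sparse}
|L(z)\cap P_{i-1}|\le|P_{i-1}|/\rho_{i-1}\qquad(z\in W_i,\ i\ge1).
\end{equation}

\begin{claim}\label{c0}
The set $W_0$ can be colored from its lists using only colors in $P_0$.
\end{claim}
\begin{proof}
Each vertex of $W_0$ has at least $k/50$ colors of $P_0$ in its list. We will use at most $321\eps k<k/200$ colors on $W_0\cap X$, so at least $k/100$ of these colors always remain unused.

While the uncolored set $U\subseteq W_0\cap X$ has at least $320\eps k$ vertices, some unused color of $P_0$ lies in the lists of at least $|U|/20\ge16\eps k$ of them. By Claim \ref{cI}, we can give that color to an independent set of size at least $|U|/(20C\ell)$. This stops after at most $20C\ell\log(f^{15}/(320\eps))+1\le\eps k$ steps. Give the rest of $W_0\cap X$ distinct unused colors. Finally, $W_0\setminus X$ induces a $2\eps k$-degenerate graph, so it can be colored greedily with the colors still unused.
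\end{proof}

Put $j_1=\lceil1000\lambda\rceil$ and $j_i=2001$ for $2\le i\le r+1$. Then $\sum_ij_i\le6000\lambda$.

\begin{claim}\label{cJ}
Let $1\le i\le r+1$. Let $\mathcal S_1,\dots,\mathcal S_\ell$ be families, each consisting of at most $\rho_i^{500}$ subsets of $P_{i-1}$ of size at most $2|P_{i-1}|/\rho_{i-1}$. Then there are disjoint nonempty sets $J_1,\dots,J_\ell\subseteq P_{i-1}$, each of size at most $j_i$, such that no $J_t$ is contained in a member of $\mathcal S_t$.
\end{claim}
\begin{proof}
Choose the sets in turn. As $c$ is small, $\ell j_i\le|P_{i-1}|/2$, so at least half of $P_{i-1}$ is always unused. Then $j_i$ independent random unused vertices all lie in a given member with probability at most $(4/\rho_{i-1})^{j_i}$. This is less than $\rho_i^{-500}$, because $4/\rho_0=1/2$ and $4/\rho_{i-1}\le\rho_i^{-1/4}$ for $i\ge2$. The union bound completes the proof.
\end{proof}

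\begin{claim}\label{cW}
For $1\le i\le r+1$ there is $W_i'\subseteq W_i$ with $|W_i'|\le k\rho_i^{134}$ such that $W_{r+1}'=W_{r+1}$ and, for $i\le r$, the set $W_i\setminus W_i'$ can be colored from its lists using only colors in $P_i$.
\end{claim}
\begin{proof}
In the small case $|W_1|\le kf=k\rho_1$, and we are done. So assume that $f=\log k$. If $W_{r+1}$ has $k$ vertices, apply Claim \ref{cJ} to their lists in $P_r$, using \eqref{sparse} and $k\le\rho_{r+1}^{500}$. The sets $J_t$ are connected and dominate these $k$ vertices, giving a $K_{\ell,k}$-minor. Hence $|W_{r+1}|<k$.

Now let $1\le i\le r$ and $\rho=\rho_i$, so $\log k\le\rho\le k^{1/500}$. Put $y=k/\rho^{24}$. A \emph{cell} is a $4y$-connected subgraph of $G[W_i]$ with at most $k\rho^{20}$ vertices. Every subgraph of $G[W_i]$ with density at least $d=k/\rho^2$ contains a cell. Indeed, apply Lemma \ref{inc} with $M=\lceil\rho^3\rceil$, so that $x\le\rho^7$. Theorem \ref{classic}(1) excludes outcome (2), and Theorem \ref{classic}(2) turns outcome (1) into a cell.

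For a cell $H$, let $S_H$ be the set of vertices of $P_{i-1}$ adjacent to fewer than half of the vertices of $H$. By \eqref{sparse}, $|S_H|\le2|P_{i-1}|/\rho_{i-1}$. By Lemma \ref{trans} with $q=\rho^{44}$, the cell contains at least $k/\rho^{114}$ disjoint connected sets, each containing a neighbor of every vertex in $P_{i-1}\setminus S_H$. If there are $\lceil\rho^{114}\rceil$ disjoint cells, apply Claim \ref{cJ} to their sets $S_H$. Each $J_t$ is then adjacent to all the connected sets in all these cells, and again we have a $K_{\ell,k}$-minor.

So the union $W_i'$ of a maximal family of disjoint cells has at most $k\rho^{134}$ vertices. Every nonempty subgraph of $G[W_i\setminus W_i']$ has a vertex of degree less than $2k/\rho^2$. Each vertex of $W_i$ has more than $|P_i|/\rho\ge k/(20\lambda\rho)\ge2k/\rho^2$ colors of $P_i$ in its list. Hence greedy coloring succeeds.
\end{proof}

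It remains to color $W'=\bigcup_{i\ge1}W_i'$ using $Q$, $Q'$ and the spare colors. For each $v\in Q$ in turn, give color $v$ to a maximal independent set $I_v$ among the uncolored non-neighbors of $v$ in $W'$. Let $T$ be the set of vertices of $W'$ left uncolored. By maximality, each set $\{v\}\cup I_v$ dominates $T$.

\begin{claim}\label{cT}
$|T|<k/10$.
\end{claim}
\begin{proof}
By Claim \ref{cW}, $\sum_{v\in Q}\sum_i|I_v\cap W_i'|\rho_i^{-134}\le(r+1)k$. So for at least half of the vertices $v\in Q$, the inner sum is at most $12(r+1)\le f^4$. Choose $\ell$ such vertices. Each satisfies $|I_v\cap W_i'|\le\rho_i^{138}$ for every $i\ge1$.

By \eqref{sparse} and Claim \ref{cJ}, there are disjoint sets $J_v^i\subseteq P_{i-1}$ of size at most $j_i$ such that every vertex of $I_v\cap W_i'$ has a neighbor in $J_v^i$. The $\ell$ sets $\{v\}\cup I_v\cup\bigcup_iJ_v^i$ are disjoint, connected and pairwise adjacent, and each dominates $K\cup T$. They use at most $\ell(1+6000\lambda)\le\eps k$ vertices of $K$. If $|T|\ge k/10$, then at least $k$ vertices of $K\cup T$ lie outside them, a contradiction.
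\end{proof}

Consider the bipartite graph of nonadjacent pairs between $T$ and $Q'$. Suppose that it has a matching covering all but at most $a-1$ vertices of $T$. Color the matched vertices by their partners and give the others distinct spare colors. Together with Claims \ref{c0} and \ref{cW}, this colors $G$ with $|K|+a-1=k-1$ colors, which is impossible.

So, by the deficiency form of Hall's theorem, some $T_0\subseteq T$ has at most $|T_0|-a$ neighbors in this bipartite graph. Then $|T_0|\ge a$, and at least $|Q'|-|T|\ge\ell$ vertices of $Q'$ are adjacent in $G$ to every vertex of $T_0$. Since $|K\cup T_0|\ge k$, the graph $G[K\cup T_0]$ contains $K^\ell_{\ell,k-\ell}$. This contradiction proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{two} and Proposition \ref{sharp}}
A \emph{seagull} is an induced path on three vertices. If $\alpha(G)\le2$, every seagull dominates $G$. The \emph{capacity} of a nonempty clique $K$ is a sum over the vertices outside $K$: a vertex counts $1$ if it has both a neighbor and a non-neighbor in $K$, and $1/2$ otherwise. As in \cite{CD}, we rely on the following results.

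\begin{theorem}[\cite{B,ChS}]\label{known}
If $\alpha(G)\le2$, $|V(G)|=2k-1$ and $G$ has no $K_k$-minor, then $G$ is $k$-connected and $\omega(G)\le k/2$.
\end{theorem}

\begin{theorem}[\cite{ChS}]\label{gull}
Let $\alpha(G)\le2$. Suppose that $G$ is $\sigma$-connected, has at least $3\sigma$ vertices, has no clique of capacity less than $\sigma$, and has a matching of size $\sigma$ in its complement. Then $G$ has $\sigma$ disjoint seagulls, unless $\sigma=2$ and $G$ is the join of a vertex and a $5$-cycle.
\end{theorem}

\begin{lemma}\label{anyS}
Let $G$ be as in Theorem \ref{known}, and let $\sigma=\lfloor(k-1)/2\rfloor$. For every set $S$ of $k-\sigma$ vertices, the join of $K_\sigma$ and $G[S]$ is a minor of $G$.
\end{lemma}
\begin{proof}
The graph $G-S$ is $\sigma$-connected and has $k-1+\sigma\ge3\sigma$ vertices. Since $\omega(G)\le\lfloor k/2\rfloor=k-1-\sigma$, each of its cliques misses at least $2\sigma$ of its vertices. So every capacity is at least $\sigma$, and every maximal matching in its complement has at least $\sigma$ edges. If $\sigma=2$ and $G-S$ has six vertices, then $k=5$ and $\omega(G)\le2$, so the exception does not occur. Contract the $\sigma$ seagulls given by Theorem \ref{gull}.
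\end{proof}

\begin{lemma}\label{hole}
Let $x$ be a positive integer, and let $F$ be a triangle-free graph on $n\ge(4x)^{x+2}$ vertices. Then $F$ has an independent set $I$ of size $x$ such that at least $n/3$ vertices have no neighbor in $I$.
\end{lemma}
\begin{proof}
Suppose that every independent set of size $x$ has more than $2n/3$ neighbors. By Ramsey's theorem, any $x^2$ vertices contain such a set. We choose vertices $v_1,v_2,\dots$. Let $U_i$ be the intersection and $Y_i$ the union of the neighborhoods of $v_1,\dots,v_i$, with $U_0=V(F)$ and $Y_0=\emptyset$. We maintain $|U_i|\ge n/(4x)^i$ and $|Y_i|\ge in/(3x)$.

Suppose that $|Y_i|<n/3$, so $i<x$. Let $A$ be the set of vertices with at least $n/(3x)$ neighbors outside $Y_i$. An independent set of size $x$ outside $A$ would have fewer than $2n/3$ neighbors, so $|V(F)\setminus A|<x^2$. The set $U_i$ contains at least $|U_i|/(2x)$ disjoint independent sets of size $x$, each with at least $n/2$ neighbors in $A$. Hence some $v_{i+1}\in A$ has at least $|U_i|/(4x)$ neighbors in $U_i$.

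For some $1\le i\le x$ we reach $|Y_i|\ge n/3$, with $|U_i|\ge x$. As $F$ is triangle-free, $U_i$ is independent and has no neighbor in $Y_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Call a vertex \emph{universal} if it is adjacent to all others. We seek a $k$-vertex minor with at least $\ell$ universal vertices. We may assume that $G$ is vertex-critical. Then $G$ is the join of vertex-critical graphs $G_1,\dots,G_m$ with connected complements. Put $k_i=\chi(G_i)$, so that $\sum_ik_i=k$. Gallai's theorem \cite{Ga} gives $|V(G_i)|\ge2k_i-1$, and equality holds since $G_i$ is critical and $\alpha(G_i)\le2$. Let $u_i$ be the largest number of universal vertices in a $k_i$-vertex minor of $G_i$. It suffices to show that $\sum_iu_i\ge\ell$.

If $G_i\succeq_mK_{k_i}$, then $u_i=k_i$. Otherwise $k_i\ge3$; put $\sigma_i=\lfloor(k_i-1)/2\rfloor\ge1$. Every vertex of $G_i$ has at most $\omega(G_i)\le k_i/2$ non-neighbors. So the ends of an edge and their common neighbors number at least $k_i-1\ge k_i-\sigma_i$, and Lemma \ref{anyS} gives $u_i\ge\sigma_i+2=\lceil k_i/2\rceil+1$. This proves the first assertion when $m=1$. In all cases $u_i\ge(k_i+1)/2$, so $\sum_iu_i\ge(k+m)/2$, which proves it when $m\ge2$.

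The last bound also proves the second assertion when $m\ge\log k$. Otherwise we may assume that $k_1\ge k/\log k$. Put $x=\lceil0.6\log k/\log\log k\rceil$, so that $(4x)^{x+2}\le k_1$ for large $k$. If $G_1$ has no $K_{k_1}$-minor, apply Lemma \ref{hole} to its complement. As $(2k_1-1)/3\ge k_1-\sigma_1\ge x$, we find a set $S$ of $k_1-\sigma_1$ vertices such that $G_1[S]$ has at least $x$ universal vertices. By Lemma \ref{anyS}, $u_1\ge\sigma_1+x\ge k_1/2+x-1$. This lower bound also holds if $u_1=k_1$. Hence $\sum_iu_i\ge k/2+x-1\ge\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Put $\delta=\eps/10$. Ryan's construction (see \cite[Section 1.1]{PW}) gives graphs $G$ with $\alpha(G)=2$, arbitrarily large $k=\chi(G)$, and $h=h(G)\le(\frac23+\delta)k$. Write $n=|V(G)|\le2k$ and $\omega=\omega(G)$. Graphs with independence number two satisfy $3h\ge4k-n$ \cite[Lemma 2.3]{BKT} and $3h\ge n+\omega$ \cite{KPT}. Hence $n\ge(2-3\delta)k$ and $\omega\le6\delta k$.

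Suppose that $G\succeq_mK^\ell_{\ell,k-\ell}$ with $\ell\ge(\frac12+\eps)k$. Among the $\ell$ branch sets of the clique, let $a_1$ have one vertex and $a_2$ have two. Counting vertices gives $2k\ge3\ell-2a_1-a_2+(k-\ell)$, so $2a_1+a_2\ge2\eps k$. Keep these $a_1+a_2$ sets, and add a maximal family of disjoint seagulls among the other vertices. Together they form a complete minor. The uncovered vertices contain no seagull, so they form at most two cliques. Therefore
\[3h\ge3(a_1+a_2)+(n-a_1-2a_2-2\omega)\ge(2+2\eps-15\delta)k>(2+3\delta)k,\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{B} J. Blasiak, A special case of Hadwiger's conjecture, J. Combin. Theory Ser. B 97 (2007).
\bibitem{BKT} T. B\"ohme, A. Kostochka, A. Thomason, Minors in graphs with high chromatic number, Combin. Probab. Comput. 20 (2011).
\bibitem{BT} B. Bollob\'as, A. Thomason, Highly linked graphs, Combinatorica 16 (1996).
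\bibitem{CG} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler, F. Kuhn, Tight bounds on vertex connectivity under sampling, ACM Trans. Algorithms 13 (2017).
\bibitem{CK} C. Chekuri, N. Korula, A graph reduction step preserving element-connectivity and packing Steiner trees and forests, SIAM J. Discrete Math. 28 (2014).
\bibitem{CD} R. Chen, Z. Deng, Seymour and Woodall's conjecture holds for graphs with independence number two, arXiv:2406.02643.
\bibitem{CD2} R. Chen, Z. Deng, Odd complete bipartite minors in graphs with independence number two, arXiv:2505.03851.
\bibitem{CS} J. Cheriyan, M. Salavatipour, Packing element-disjoint Steiner trees, ACM Trans. Algorithms 3 (2007).
\bibitem{ChS} M. Chudnovsky, P. Seymour, Packing seagulls, Combinatorica 32 (2012).
\bibitem{DP} M. Delcourt, L. Postle, Reducing linear Hadwiger's conjecture to coloring small graphs, J. Amer. Math. Soc. 38 (2025).
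\bibitem{DM} P. Duchet, H. Meyniel, On Hadwiger's number and the stability number, Ann. Discrete Math. 13 (1982).
\bibitem{Ga} T. Gallai, Kritische Graphen II, Publ. Math. Inst. Hungar. Acad. Sci. 8 (1963).
\bibitem{Ka} K. Kawarabayashi, On the connectivity of minimum and minimal counterexamples to Hadwiger's conjecture, J. Combin. Theory Ser. B 97 (2007).
\bibitem{KPT} K. Kawarabayashi, M. Plummer, B. Toft, Improvements of the theorem of Duchet and Meyniel on Hadwiger's conjecture, J. Combin. Theory Ser. B 95 (2005).
\bibitem{K84} A. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, Combinatorica 4 (1984).
\bibitem{K10} A. Kostochka, On $K_{s,t}$ minors in $(s+t)$-chromatic graphs, J. Graph Theory 65 (2010).
\bibitem{K14} A. Kostochka, $K_{s,t}$ minors in $(s+t)$-chromatic graphs, II, J. Graph Theory 75 (2014).
\bibitem{KP} A. Kostochka, N. Prince, Dense graphs have $K_{3,t}$ minors, Discrete Math. 310 (2010).
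\bibitem{Lin} X. Lin, An asymptotically tight $t\log t$ bound for $k$-connected subgraphs in dense $K_t$-minor-free graphs, arXiv:2607.21222.
\bibitem{Ma} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, Abh. Math. Sem. Univ. Hamburg 37 (1972).
\bibitem{NPS} S. Norin, L. Postle, Z.-X. Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, Adv. Math. 422 (2023).
\bibitem{OA1} OpenAI, A counterexample to Hadwiger's conjecture, preprint (2026), github.com/openai/math.
\bibitem{OA2} OpenAI, A linear list-coloring bound in terms of the Hadwiger number, preprint (2026), github.com/openai/math.
\bibitem{PW} L. Postle, D. Wood, Every $K_{t+1}$-minor-free graph is $200t$-colourable, arXiv:2612.07294, version of December 7, 2026.
\bibitem{Th} A. Thomason, An extremal function for contractions of graphs, Math. Proc. Cambridge Philos. Soc. 95 (1984).
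\bibitem{W} D. Woodall, List colourings of graphs, in: Surveys in Combinatorics (2001).
\end{thebibliography}
\end{document}
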